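# SHARP CONDITIONS AND EXPANSIONS OF ALL ORDERS FOR BAYESIAN SAMPLE SIZE

Claude

*Autonomous unpublished manuscript*

Many Bayesian sample size criteria bound the expectation, under a fixed parameter, of a functional of the posterior. Clarke and Yuan found the leading terms for three kinds of functionals, assuming an Edgeworth expansion for the density of the MLE and leaving one remainder unestimated.

We treat general functionals, with neither the assumption nor the remainder. In dimension $d$, the normal approximation gives the right limit for functionals that grow like an $r$th moment, in every model satisfying the conditions of the Bernstein–von Mises theorem, if and only if the prior $W$ satisfies $\int_0^\infty t^{r-1}W(|\theta|>t)^{2/(d+2)}dt<\infty$. In smooth models, including discrete ones, we obtain expansions of every order, again under a prior condition that cannot be weakened. The resulting closed form sample sizes, for the variance, length and coverage criteria, are asymptotically correct to within one observation.

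**1. Introduction.** Let $X^n=(X_1,\ldots,X_n)$ be IID with density $p(\cdot|\theta_0)$, where $\theta_0$ is interior to $\Theta\subset\mathbb R^d$. Let $W$ be a prior probability with density $w$, and write $Q_n$ for the posterior distribution of $h=\sqrt n(\theta-\theta_0)$. Requirements on the average posterior variance, or on the average length or coverage of a credible set, are requirements on
$$E F(Q_n)\tag{1.1}$$
for a functional $F$. Here and below, $E$ and $\Pr$ refer to $\theta_0$.

Clarke and Yuan ([3], Theorems 3.1–3.3) approximated (1.1) for posterior moments, quantiles and derivatives of the density. Their results have three limitations. First, each contains a term $R_n'$, the expectation over the samples on which Johnson's [9] expansion fails, and no bound for it is proved. Second, their Assumption EE postulates an Edgeworth expansion for the density of the MLE, which excludes binomial and Poisson data. Third, their sample sizes use only a leading term, in which the prior does not appear. They describe the case of a general $F$ as apparently hard.

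We remove these limitations. Theorems 3.1 and 3.2 characterize the priors for which (1.1) has its normal limit in all regular models. The $r$th prior moment assumed in [3] is not enough for this. For example, when $d=1$, a finite *third* prior moment is necessary and sufficient for the expected posterior *variance* to be asymptotic to $1/(nI(\theta_0))$ throughout the classical twice differentiable models. Theorems 3.3 and 3.4 expand (1.1) to any order. Theorem 4.1 evaluates the second term, allowing nuisance parameters, and solves for $n$.

1.1. *An illustration of the difficulty.* An informal calculation explains the exponent $2/(d+2)$. Finite Fisher information permits an observation of probability about $a^{-2}$ that rules out all nearby parameters except those within $1/a$ of $\theta_0$. The surviving neighborhood has prior mass $a^{-d}$, so it contributes $a^{-d-2}$ to the mixture density. A remote set $A$ on which this observation is common takes a fixed share of the posterior when $W(A)\approx a^{-d-2}$. Thus $EW(A|X^n)$ can be of order $W(A)^{2/(d+2)}$, which is much larger than $W(A)$. We show that this can happen, and that nothing worse can.

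1.2. *Earlier work on expected values.* Ibragimov and Has'minskii [8] proved convergence of the moments of Bayes estimators. On unbounded parameter sets they require the Hellinger affinity to decay at infinity, and in return they allow even improper priors. We assume no such decay. Gusev [7] expanded the moments of Bayes estimators of a real parameter. Expansions that can be integrated were given by Ghosh, Sinha and Joshi [5] and, for exponential families, by Weng and Woodroofe [16]. Clarke and Sun [2] studied the expected posterior density. Closed form sample sizes for particular designs appear in [12].

More recently, Kolassa and Kuffner [10] justified Edgeworth expansions of the posterior itself, and Dolera, Favaro and Mainini [4] bounded its expected Wasserstein distance from $\theta_0$. Requadt, Li and Munk [14] obtained limits in distribution for posterior risks of order $r$ from an $r$th prior moment. Passeggeri, Shenoy and Ye [13] gave a Wasserstein form of the Bernstein–von Mises theorem under assumed uniform moment bounds. To our knowledge, the exact prior conditions and the expansions for general functionals given here are new.

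Section 2 states the assumptions and bounds the posterior tails. Section 3 gives the main theorems. Sample sizes are derived in Section 4 and compared with exact values in Section 5. The proofs of the expansions are in the Appendix.

**2. Assumptions and tail bounds.** Our basic hypotheses are Le Cam's conditions for posterior normality.

ASSUMPTION LC. The densities $p(x|\theta)$ are jointly measurable and differentiable in quadratic mean at $\theta_0$, with score $\dot\ell$ and nonsingular information $I$. For each $\delta>0$ there are uniformly consistent tests of $\theta_0$ against $|\theta-\theta_0|\ge\delta$. The density $w$ is continuous and positive near $\theta_0$.

For higher-order terms we need derivatives of $\ell(x,\theta)=\log p(x|\theta)$. Let $J\ge0$ be an integer and let $s\ge J+2$.

ASSUMPTION SM$(J,s)$. On a fixed ball about $\theta_0$, and for $\Pr$-almost every $x$, the function $\ell(x,\cdot)$ is $C^{J+2}$ and
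$$|D\ell(x,\theta_0)|\le H(x),\qquad |D^k\ell(x,\theta)|\le H(x)^k,\quad 2\le k\le J+2,$$
where $H\ge e$ and $EH^s<\infty$.

The two conditions on the tails of the prior are
$$\int_0^\infty t^{r-1}W(|\theta|>t)^{\beta}\,dt<\infty,\qquad \beta=\frac2{d+2},\tag{2.1}$$
and
$$\int|\theta|^{r(1+d/s)}\,W(d\theta)<\infty.\tag{2.2}$$
Any moment of order greater than $r(1+d/2)$ implies (2.1).

In proofs we take $\theta_0=0$. Positive constants $c,C$ do not depend on $n$ and may change from line to line. Put
$$Z_n(\theta)=\prod_{i=1}^n\frac{p(X_i|\theta)}{p(X_i|0)},\qquad D_n=n^{d/2}\int Z_n\,dW.$$
Since $E[\chi Z_n(\theta)]\le E_\theta\chi$ for any test $\chi$, we have, for $u>0$,
$$E[\chi W(A|X^n)]\le E[\chi;D_n<u]+u^{-1}n^{d/2}\int_AE_\theta\chi\,W(d\theta).\tag{2.3}$$

The first lemma is a variant of Lemma 10.3 in [15].

LEMMA 2.1. *Under Assumption* LC, *the following hold for each sufficiently small $\delta>0$.*

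(i) *For $t>0$ there are tests $\varphi_{n,t}$ with $E\varphi_{n,t}\le Ce^{-ct^2}$ and $E_\theta(1-\varphi_{n,t})\le Ce^{-cn|\theta|^2}$ whenever $t/\sqrt n<|\theta|\le\delta$.*

(ii) *There are tests $\chi_n$ with $E_\theta(1-\chi_n)\le Ce^{-cn}$ for $|\theta|>\delta$, and $E(\chi_n|X_i)\le Ce^{-cn}$ for every $i$.*

PROOF. Let $g=\dot\ell\,1\{|\dot\ell|\le M\}$. Differentiability in quadratic mean gives $E_\theta g-Eg=E[g\dot\ell']\theta+o(|\theta|)$, and the matrix is nonsingular for large $M$. So $|E_\theta g-Eg|\ge2c_1|\theta|$ for $|\theta|\le\delta$. Reject when $|n^{-1}\sum g(X_i)-Eg|>c_1t/\sqrt n$. Hoeffding's inequality gives (i).

For (ii), choose a test based on $k$ observations with both errors at most $1/4$. Average it over $\lfloor n/k\rfloor$ disjoint blocks and reject when the average exceeds $1/2$. Hoeffding's inequality applies again, since fixing $X_i$ affects at most one block. □

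Fix such a $\delta$, small enough that the local assumptions hold on $|\theta|\le\delta$. Bounding $D_n$ through a small ball is an idea from [8], Section I.5. To reach the exact conditions (2.1) and (2.2), we must also keep an exponential factor on the event that the test rejects.

LEMMA 2.2. *Let $(\chi,e_n)$ be either $(1,1)$ or $(\chi_n,e^{-cn})$, with $c$ sufficiently small. Under Assumption* LC,
$$E[\chi;D_n<u]\le Ce_nu^{2/d},\qquad u>0.\tag{2.4}$$
*If* SM$(0,s)$ *also holds, then*
$$E[\chi D_n^{-s/d}]\le Ce_n.\tag{2.5}$$

PROOF. For $|\theta|\le\delta$, the squared Hellinger distance between $p(\cdot|\theta)$ and $p(\cdot|0)$ is at most $C|\theta|^2$. It is subadditive over products, so
$$\Pr(Z_n(\theta)<1/4)\le4E(1-Z_n(\theta)^{1/2})^2\le Cn|\theta|^2.$$
Also, $Z_n(\theta)<1/4$ implies $\{p(X_i|\theta)/p(X_i|0)\}^{1/2}<2^{-1/n}$ for some $i$. Each of these $n$ events has probability at most $Cn^2|\theta|^2$. Conditioning on $X_i$ gives $E[\chi_n;Z_n(\theta)<1/4]\le Cn^3|\theta|^2e^{-cn}$. In both cases, therefore,
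$$E[\chi;Z_n(\theta)<1/4]\le Ce_nn|\theta|^2.$$

There is a $c_0>0$ such that, for $\rho\le\delta$, the inequality $D_n<c_0\rho^d$ forces $Z_n<1/4$ on at least half of the ball $|\theta|\le\rho/\sqrt n$. By Fubini's theorem, $E[\chi;D_n<c_0\rho^d]\le Ce_n\rho^2$. This is (2.4) for $u\le c_0\delta^d$. For larger $u$, use $E\chi\le Ce_n$.

Now put $Y_n^2=n^{-1}\sum H(X_i)^2\ge1$. On the ball $|\theta|\le\delta/(\sqrt nY_n)$, the function $\log Z_n$ is at least its linear Taylor term minus $\delta^2/2$. That term is nonnegative on half the ball. Hence
$$D_n\ge cY_n^{-d}.\tag{2.6}$$
So $D_n^{-s/d}\le Cn^{-1}\sum H(X_i)^s$, and conditioning on $X_i$ gives (2.5). □

The next result takes the place of the remainder $R_n'$.

PROPOSITION 2.1. *Assume* LC *and let $r\ge0$. If $r>0$, assume either* (2.1), *or* SM$(0,s)$ *and* (2.2). *Then, for all $n\ge1$ and $t>0$,*
$$E\int_{|h|>t}(1+|h|^r)\,Q_n(dh)\le C(e^{-ct^2}+e^{-cn}).\tag{2.7}$$

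PROOF. By (2.3), (2.4) and Lemma 2.1(i),
$$EQ_n(t<|h|\le\delta\sqrt n)\le Ce^{-ct^2}+Cu^{2/d}+Cu^{-1}\int_{|h|>t}e^{-c|h|^2}dh.$$
Taking $u=e^{-ct^2/4}$ gives a Gaussian bound in $t$. Integrating that bound handles $|h|\le\delta\sqrt n$.

For $A\subset\{|\theta|>\delta\}$, we get similarly
$$E[(1-\chi_n)W(A|X^n)]\le Cu^{2/d}+Cu^{-1}n^{d/2}e^{-cn}W(A),$$
$$E[\chi_nW(A|X^n)]\le Ce^{-cn}u^{2/d}+u^{-1}n^{d/2}W(A).$$
Optimize each line separately, using $\inf_u(au^{2/d}+b/u)\le2a^{1-\beta}b^\beta$. The result is
$$EW(A|X^n)\le Ce^{-cn}W(A)^\beta.$$
This settles $r=0$. Under (2.1), take $A=\{|\theta|>\max(y,\delta)\}$ and integrate against $ry^{r-1}dy$. The factor $n^{r/2}$ from rescaling is absorbed by $e^{-cn}$.

Under (2.2), put $q=1+d/s$ and $M_n=n^{d/2}\int_{|\theta|>\delta}|\theta|^{rq}Z_n\,dW$. Two applications of Hölder's inequality give
$$E\Big[\chi\int_{|\theta|>\delta}|\theta|^rW(d\theta|X^n)\Big]\le E[\chi(M_n/D_n)^{1/q}]\le(E\chi M_n)^{1/q}(E\chi D_n^{-s/d})^{1-1/q}.$$
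For $\chi=1-\chi_n$, the first factor is exponentially small and the second is bounded. For $\chi=\chi_n$, the first is at most polynomial in $n$ and the second is exponentially small. □

**3. Asymptotics for general functionals.** For a signed measure $\mu$, put $\|\mu\|_r=\int(1+|h|^r)\,d|\mu|$. A *functional of order $r$* is a Borel function $F$, defined on the absolutely continuous probabilities with $\|Q\|_r<\infty$, such that $|F(Q)|\le C\|Q\|_r$. Let $\phi$ be the $N(0,I^{-1})$ density, let $Z$ have density $\phi$, and write $N_z=N(z,I^{-1})$.

THEOREM 3.1. *Make the assumptions of Proposition* 2.1. *If $F$ has order $r$ and is $\|\cdot\|_r$-continuous at $N_z$ for almost every $z$, then*
$$EF(Q_n)\to EF(N_Z).$$

PROOF. The Bernstein–von Mises theorem ([15], Theorem 10.1) states that, under LC, $\|Q_n-N_{\Delta_n}\|_0\to0$ in probability, where $\Delta_n=I^{-1}n^{-1/2}\sum\dot\ell(X_i)$. Since $\Delta_n$ converges in law to $Z$, (2.7) extends this convergence to $\|\cdot\|_r$. By the continuous mapping theorem, $F(Q_n)$ converges in law to $F(N_Z)$. Finally, the right side of (2.7) bounds $E(\|Q_n\|_r-1-t^r)^+$, so the $F(Q_n)$ are uniformly integrable. □

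Both prior conditions are necessary for their classes of models. When they fail, the criterion may be infinite at every sample size.

THEOREM 3.2. *Let $r>0$, and let $W$ be any prior on $\mathbb R^d$ with a density that is continuous and positive near $\theta_0$.*

(i) *If* (2.1) *fails, there is an identifiable model satisfying* LC *for which*
$$E\inf_{a\in\mathbb R^d}\int|\theta-a|^r\,W(d\theta|X^n)=\infty\qquad\text{for every }n\ge1.\tag{3.1}$$

(ii) *If $s\ge2$ and* (2.2) *fails, there is such a model that also satisfies* SM$(J,s)$ *for all $J\le s-2$.*

PROOF. Take a smooth $b:\mathbb R\to[0,1]$ equal to 1 on $[1,2]$ and supported in $[1/2,4]$. Put $b_k(\theta)=b(2^{-k}|\theta|)$ and $v_k=\int b_k\,dW$, so that $\sum b_k\le3$. We first find $a_k\ge1$ such that $\pi_k=v_ka_k^d$ satisfies
$$\sum_k\pi_k<\infty,\qquad\sum_{a_k>x}\pi_k=o(x^{-2}),\qquad\sum_k2^{kr}\pi_k=\infty.\tag{3.2}$$

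In case (i), let $V_k=\sum_{j\ge k}v_j\ge W(|\theta|\ge2^k)$. Then $\sum2^{kr}V_k^\beta=\infty$. Interchanging sums shows that $\sum2^{kr}(V_k^\beta-V_{k+1}^\beta)=\infty$ as well. Put $\bar a_k=V_k^{-1/(d+2)}$, which increases to infinity. By concavity,
$$V_k^\beta-V_{k+1}^\beta\le v_k\bar a_k^d\le\beta^{-1}(V_k^\beta-V_{k+1}^\beta).$$
Thus $\sum2^{kr}v_k\bar a_k^d=\infty$ and $\sum_{\bar a_k>x}v_k\bar a_k^d\le\beta^{-1}x^{-2}$. For large $k$, choose $1\le a_k\le\bar a_k$ with $a_k/\bar a_k\to0$ so slowly that the first series still diverges. This gives (3.2).

In case (ii), $\sum v_k2^{kr(1+d/s)}=\infty$. By the converse of Hölder's inequality, there are $g_k\ge0$ with $\sum v_kg_k^{1+s/d}<\infty$ and $\sum v_kg_k2^{kr}=\infty$. Put $a_k=\max(1,g_k)^{1/d}$. Then $\sum\pi_ka_k^s<\infty$, and (3.2) follows.

Keep only the indices $k\ge k_0\ge2$ with $v_k>0$, choosing $k_0$ so that $\sum\pi_k\le1/4$. An observation is a pair $(Y,K)$ of independent variables. The vector $Y$ is normal with mean $\theta/\sqrt{1+|\theta|^2}$ and identity covariance. The variable $K$ has probabilities
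$$q_k(\theta)=\pi_ke^{-a_k^2|\theta|^2}+b_k(\theta)/12,\qquad q_0=1-\sum_{k\ne0}q_k\ge1/2.$$

The $Y$'s provide identifiability and the tests. For $|\theta|\le1$ the $b_k$ vanish, and the squared Hellinger distance between $q(\theta)$ and $q(0)$ is at most
$$C\sum_k\pi_k\min(1,a_k^4|\theta|^4)=4C|\theta|^4\int_0^{1/|\theta|}x^3\sum_{a_k>x}\pi_k\,dx=o(|\theta|^2).$$
Here the contribution of $q_0$ was bounded by the Cauchy–Schwarz inequality. So the law of $K$ is differentiable in quadratic mean with score zero, and LC holds with $I$ the identity. In case (ii), $\sum\pi_ka_k^s<\infty$ makes $q_0$ of class $C^{\lfloor s\rfloor}$. Then SM$(J,s)$ holds with $H=C(1+|Y|+a_K)$, where $a_0=1$.

Fix $n$, and let constants now depend on it. Let $E_k$ be the event that $K_1=k$, $K_2=\cdots=K_n=0$ and all $|Y_i|\le1$. These events are disjoint, and $\Pr(E_k)\ge c\pi_k$. On $E_k$ the likelihood lies between $cq_k(\theta)$ and $Cq_k(\theta)$ for all $\theta$. Since $\pi_ka_k^{-d}=v_k$,
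$$\int q_k\,dW\le Cv_k,\qquad\int_{|\theta|\le1}q_k\,dW\ge cv_k,\qquad\int_{|\theta|\ge2^{k-1}}q_k\,dW\ge v_k/12.$$
So the posterior gives mass at least $c$ to each of two sets at distance at least $2^{k-2}$. The left side of (3.1) is therefore at least $c\sum2^{kr}\pi_k=\infty$. □

For higher-order terms, $F$ needs to be regular only near the normal distributions. Call a function *tempered* if it is $C^\infty$ and it and each of its derivatives grow at most polynomially. For a polynomial $P$, let $|P|$ be its largest absolute coefficient, and let $N_{z,P}$ be the signed measure with density $\phi(h-z)\{1+P(h-z)\}$.

A functional $F$ of order $r$ is *smooth* if, for each bound on the degree of $P$, there are a tempered function $f(z,P)$ and a constant $K\ge1$ such that
$$|F(Q)-f(z,P)|\le K(1+|z|)^K\|Q-N_{z,P}\|_r\tag{3.3}$$
whenever $K(1+|z|)^K(|P|+\|Q-N_{z,P}\|_r)\le1$. It is *even* if the reflection $h\mapsto-h$ preserves its value, and *odd* if the reflection changes its sign. Lemma 4.1 shows that the usual criteria are smooth.

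THEOREM 3.3. *Let $J\ge1$. Assume* LC, SM$(J,s)$ *and* (2.2), *and let $w$ be $C^J$ near $\theta_0$. If $s=J+2$, assume also that $E[H^{J+2}(\log H)^{r/2}]<\infty$. For each smooth $F$ of order $r$ there are constants $c_j$, with $c_0=EF(N_Z)$, such that*
$$EF(Q_n)=\sum_{j=0}^Jc_jn^{-j/2}+o(n^{-J/2}).\tag{3.4}$$
*If $F$ is even, $c_j=0$ for odd $j$. If $F$ is odd, $c_j=0$ for even $j$. The error is uniform over families of functionals with common constants in the definitions of order, smoothness and temperedness.*

The coefficients are given by (A.10). No Cramér condition is needed. By Theorem 3.2(ii), condition (2.2) cannot be weakened for any $J$.

The value of the posterior density at a point is not a functional of finite order, but the same method applies to it. No prior moments are required.

THEOREM 3.4. *Let $J\ge1$, and let $\nu$ be a multi-index with $|\nu|\le J+2$. Assume* LC *and* SM$(J,s)$ *with $s\ge d+|\nu|$, and let $w$ be $C^{\max(J,|\nu|)}$ near $\theta_0$. Then*
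$$E\,\partial^\nu w(\theta_0|X^n)=n^{(d+|\nu|)/2}\Big\{\sum_{j=0}^Jc_jn^{-j/2}+o(n^{-J/2})\Big\},$$
*where $c_0=\partial^\nu(\phi*\phi)(0)$, and $c_j=0$ when $j+|\nu|$ is odd.*

PROOFS OF THEOREMS 3.3 AND 3.4. These are given in the Appendix. □

REMARK. For $\nu=0$, the condition $s\ge d$ is sharp. If $2\le s<d$, use the model of Theorem 3.2 with $b_k=0$, $a_k=2^k$ and $\pi_k=2^{-kd}$ for $k\ge2$. On $E_k$ we have $w(0|X^n)\ge ca_k^d$, so $Ew(0|X^n)=\infty$ for every $n$.

**4. Sample size criteria.** Let $\psi=a'\theta$, $a\ne0$, be the parameter of interest, and put $\sigma^2=a'I^{-1}a$. An affine change of parameter preserves our assumptions. So we may take $\theta_0=0$, $I$ the identity and $\psi=\psi_0+\sigma\theta_1$. The coverage of the highest posterior density (HPD) set of length $2y$ for $h_1$ is
$$C_y(Q)=\sup\{Q(h_1\in A):\operatorname{Leb}(A)\le2y\}.$$
The length of the HPD set of level $1-\alpha$ is $2\inf\{y:C_y(Q)\ge1-\alpha\}$.

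LEMMA 4.1. *The following functionals are smooth: the probability of any Borel set and the coverage $C_y$, of order* 0; *quantiles of $h_1$ and the HPD length, of order* 1; *and the central moment of $h_1$ of integer order $r$, of order $r$. For $C_y$ the constants are uniform over $y$ in compact subsets of $(0,\infty)$.*

PROOF. The orders follow from the Markov and Jensen inequalities. If $g$ is measurable and $|g|\le C(1+|h|^r)$, then $\int g\,dN_{z,P}$ is a Gaussian convolution and hence is tempered. This covers probabilities and moments. Central moments are polynomials in moments.

For the other functionals we define $f$ for small $|P|$ and extend it with a smooth cutoff. By the implicit function theorem, $N_{0,P}(h_1\le t)=\alpha$ has a smooth solution $t(P)$ near the normal quantile. The marginal density is bounded below there, so the quantile satisfies (3.3) with $f=z_1+t(P)$.

For small $|P|$, the marginal density of $N_{0,P}$ is uniformly $C^2$-close to the normal density. The optimal set in $C_y(N_{0,P})$ is then an interval with equal density at its ends, and these depend smoothly on $(P,y)$. Since $|C_y(Q)-C_y(N_{z,P})|\le\|Q-N_{z,P}\|_0$, we may take $f=C_y(N_{0,P})$. Its derivative in $y$ is locally bounded below, so inversion in $y$ handles the HPD length. □

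Smoothness implies continuity at each $N_z$. Thus, for $d=1$ and in the original parametrization, Theorem 3.1 already gives
$$n^{r/2}E\int(\theta-\bar\theta_n)^rW(d\theta|X^n)\to EZ^r,\qquad EW^{-1}(\alpha|X^n)=\theta_0+\frac{\Phi^{-1}(\alpha)+o(1)}{\sqrt{nI}}.$$
Here $\bar\theta_n$ is the posterior mean, $\Phi$ is the standard normal distribution function, and the second statement uses $r=1$. These are the moment and quantile approximations sought in [3]. The effect size functional $Q(h_1>-y)$ of [3] is also covered, with $c_0=\Phi(y/\sqrt2)$.

We now give the second term, in the standardized coordinates. Subscripts denote partial derivatives at $\theta_0$, and repeated indices $i,j$ are summed. Write $m_{ijk}=E\ell_{ijk}$, $m_{ij,k}=\operatorname{Cov}(\ell_{ij},\ell_k)$, and so on. Define
$$\rho_i=\operatorname{Var}(\ell_{1i}+m_{1ij}\ell_j),\qquad k_3=m_{111},\qquad k_4=m_{1111}+3m_{11i}m_{11i},$$
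and
$$\begin{aligned}
B&=(\log w)_{11}+m_{11i}\{(\log w)_i+m_{ij,j}+m_{ijj}\}\\
&\quad+m_{11i,i}+m_{11ii}+\tfrac12m_{1ij}m_{1ij}+\textstyle\sum_i\rho_i,\\
B_L(x)&=B-\rho_1/4+k_4(x^2-3)/12-k_3^2(2x^2-5)/18,\\
B_H(x)&=B_L(x)-k_3^2/9,\\
B_C(x)&=B_H(x)+\rho_1(x^2-2)/4.
\end{aligned}$$

THEOREM 4.1. *Make the assumptions of Theorem* 3.3 *with $J=2$, taking $r=2,1,0$ in* (i), (ii), (iii), *respectively. Fix $0<\alpha<1$ and put $x=\Phi^{-1}(1-\alpha/2)$. Let $n^*$ be the least $n\ge1$ meeting the stated criterion. The following hold as $\varepsilon\to0$ or $l\to0$.*

(i) *For $E\operatorname{Var}(\psi|X^n)\le\varepsilon$,*
$$n^*=\lceil\sigma^2/\varepsilon+B+o(1)\rceil.\tag{APVC}$$

(ii) *For the equal-tailed interval of level $1-\alpha$ to have expected length at most $l$,*
$$n^*=\lceil4x^2\sigma^2/l^2+B_L(x)+o(1)\rceil.\tag{ALC}$$
*For the HPD set, replace $B_L$ by $B_H$.*

(iii) *For the HPD set of length $l$ to have expected posterior probability at least $1-\alpha$,*
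$$n^*=\lceil4x^2\sigma^2/l^2+B_C(x)+o(1)\rceil.\tag{ACC}$$

PROOF. This is given at the end of the Appendix. □

Dropping the $o(1)$ eventually changes $n^*$ by at most one. It changes nothing unless the remaining expression is close to an integer. The prior enters all three formulas through the same quantity, $(\log w)_{11}+m_{11i}(\log w)_i$.

**5. Comparisons with exact results.** Consider the three conjugate examples of [3].

For $N(\theta,\sigma^2)$ data and a normal prior with variance $\tau^2$, our formula gives $B=-\sigma^2/\tau^2$. The posterior variance is exactly $\sigma^2/(n-B)$.

For Poisson data and a Gamma prior with rate $a$ and shape $b$, it gives $B=b/\theta_0-2a$. For Bernoulli data and a uniform prior, it gives $B=1/\{\theta_0(1-\theta_0)\}-8$. The exact expected variances are, respectively,
$$\frac{b+n\theta_0}{(n+a)^2}\qquad\text{and}\qquad\frac{n(n-1)\theta_0(1-\theta_0)+n+1}{(n+2)^2(n+3)}.$$
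Each equals $\sigma^2n^{-1}\{1+B/n+O(n^{-2})\}$. Table 1 compares the resulting sample sizes.

TABLE 1. *Sample sizes for* (APVC)

| Model | $\varepsilon$ | Formula of [3] | Theorem 4.1 | Exact |
|---|---|---|---|---|
| Normal, $\sigma^2=18$, $\tau^2=15$ | 0.2 | 90 | 89 | 89 |
| Poisson, $\theta_0=1.6$, $a=8$, $b=7.5$ | 0.01 | 160 | 149 | 149 |
| Bernoulli, $\theta_0=0.5$ | 0.003 | 84 | 80 | 80 |
| Bernoulli, $\theta_0=0.2$ | 0.003 | 54 | 52 | 52 |

For a case with a nuisance parameter, take a normal mean with unknown variance and a prior that is locally flat in $(\mu,\log\sigma)$. Then $B=\rho_1=2$, $k_3=0$ and $k_4=6$, so $B_L(x)=x^2/2$. Expanding the expected length of Student's interval gives the same correction.

**6. Final remarks.** The necessity in Theorem 3.2 concerns classes of models. A particular model may tolerate heavier prior tails. Our proofs use (2.1) and (2.2) only through (2.7), so the conclusions persist whenever that bound can be checked directly.

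Our theorems are stated at a fixed $\theta_0$. Integrating the expansions against a design prior requires uniformity in $\theta_0$, which we have not treated. We also make no claim that the logarithmic factor in Theorem 3.3 is necessary.

## APPENDIX

Throughout, $n$ is large and $\eta=n^{-1/2}$. We approximate $F(Q_n)$ by a tempered function of a sum of independent vectors, and then expand the mean of that function.

Let $\ell^{(k)}=D^k\ell(\cdot,0)$ and $m^{(k)}=E\ell^{(k)}$. The pointwise and quadratic mean derivatives agree almost surely, so $\ell^{(1)}$ has mean zero and covariance $I$. Comparing Taylor's formula with local asymptotic normality ([15], Theorem 7.2) gives $m^{(2)}=-I$.

Put $u_i=\eta H(X_i)$. For a constant $\gamma\in(0,1]$ chosen below, define
$$\xi_i=\big(\eta^k\{\ell^{(k)}(X_i)-m^{(k)}\}\big)_{k=1}^{J+2}\,1\{u_i\le\gamma\},\qquad S=\sum_{i=1}^n\xi_i=(S^{(1)},\ldots,S^{(J+2)}).$$
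Block $k$ of $\xi_i$ is bounded by $Cu_i^k$. By dominated convergence,
$$nE[u_1^{J+2};u_1>\gamma]=o(\eta^J),\qquad nE[u_1^{J+3};u_1\le\gamma]=o(\eta^J).\tag{A.1}$$
The quantities $|\xi_1|$, $n|E\xi_1|$ and $nE|\xi_1|^2$ are bounded. By Rosenthal's inequality, the partial sums of the $\xi_i$ have uniformly bounded moments of each order. We write $\Pi$ for any quantity of the form $C(1+|S|^2)^C$. Then $E(\Pi|X_i)\le C$.

Give the coordinates in block $k$ *weight* $k$, and add weights in monomials and in derivatives. Let $G=(G^{(1)},0,\ldots,0)$, where $G^{(1)}\sim N(0,I)$. It is known that means of smooth functions can be expanded without Cramér's condition [6]. We prove the weighted version we need by Bergström's method [1].

LEMMA A.1. *There are differential operators $\mathcal D_0=1,\mathcal D_1,\ldots,\mathcal D_J$, with constant coefficients not depending on $\gamma$, such that*
$$Eg(S)=\sum_{j=0}^J\eta^jE\mathcal D_jg(G)+o(\eta^J)$$
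*for tempered $g$, uniformly over families with common derivative bounds. Every term of $\mathcal D_j$ has weight congruent to $j$ modulo* 2.

PROOF. Let $\mu_\alpha$ denote the moments of the vector $(\ell^{(k)}-m^{(k)})_k$. By (A.1), if $\alpha$ has weight $k$ with $1\le k\le J+2$, then $nE\xi_1^\alpha=\eta^{k-2}\mu_\alpha+o(\eta^J)$. For larger weights, $nE|\xi_1^\alpha|=o(\eta^J)$. For weights 1 and 2, $\mu_\alpha=EG^\alpha$.

Define $\mathsf Ag(y)=Eg(y+\xi_1)$ and $\mathsf Bg(y)=Eg(y+\eta G)$. Taylor's formula gives
$$n(\mathsf A-\mathsf B)g=\sum_{j=1}^J\eta^j\mathcal L_jg+o(\eta^J),\qquad\mathcal L_j=\sum_{\text{weight}(\alpha)=j+2}\frac{\mu_\alpha-EG^\alpha}{\alpha!}\,\partial^\alpha.\tag{A.2}$$
Each derivative of the error is bounded by $o(\eta^J)$ times a fixed polynomial, so (A.2) can be iterated.

The operators commute, and hence
$$\mathsf A^n=\sum_{j=0}^J\binom nj\mathsf B^{n-j}(\mathsf A-\mathsf B)^j+\sum_{i=0}^{n-J-1}\binom{n-i-1}{J}\mathsf A^i\mathsf B^{n-i-J-1}(\mathsf A-\mathsf B)^{J+1}.$$
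Apply this to $g$ at zero. The coefficients in the last sum total $\binom n{J+1}$. By (A.2) and the moment bounds, that sum is $O(\eta^{J+1})$.

In the first sum, $n^{-j}\binom nj$ is a polynomial in $\eta^2$. Moreover, $\mathsf B^{n-j}g(0)=Eg(\sqrt{1-j\eta^2}\,G)$. By the heat equation, this expands in powers of $\eta^2$, with derivatives of even weight as coefficients. Substitute (A.2) and collect powers of $\eta$. □

PROOF OF THEOREM 3.3. Fix an even integer $p>J$ that exceeds the order of every $\mathcal D_j$. Put
$$z=I^{-1}S^{(1)},\qquad T=(S^{(2)},\ldots,S^{(J+2)}),\qquad\tau=\eta+|T|.$$
Let $\omega_n(x)$ and $\omega_n'$ be the oscillations of $D^{J+2}\ell(x,\cdot)$ and $D^J\log w$ on $|\theta|\le n^{-1/4}$. Set
$$\Omega=\eta^{J+2}\sum_i\omega_n(X_i)+\eta^J\omega_n',\qquad\mathcal E=\tau^p+\Omega.$$
Then
$$E[\Pi\mathcal E]=o(\eta^J).\tag{A.3}$$
For the term $\tau^p$, apply Lemma A.1 to $\Pi|T|^p$, whose derivatives of order less than $p$ vanish at $T=0$. For $\Omega$, condition on $X_i$ and use $E\omega_n(X_1)\to0$.

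*Step* 1: *Exceptional samples.* Write $\Lambda(h)=\log Z_n(\eta h)$ and $\mathcal A=\{\max u_i\le\gamma\}$. Let $\lambda$ be the least eigenvalue of $I$. Let $\mathcal G$ be the subset of $\mathcal A$ on which
$$\sup_{|h|\le n^{1/4}}|D^2\Lambda(h)+I|\le\frac\lambda2,\qquad|z|\le\frac{n^{1/4}}2,\qquad\int_{|h|>n^{1/4}}(1+|h|^r)\,dQ_n\le\eta^p.$$
By the moment bounds and (2.7), the last two conditions fail with probability smaller than any power of $1/n$.

On $\mathcal A$, the supremum is at most
$$|S^{(2)}|+\sum_i\min(2u_i^2,n^{1/4}u_i^3)1\{u_i\le\gamma\}.$$
The last sum and each coordinate of $S^{(2)}$ have mean $o(1)$, variance $O(\eta)$ and independent summands bounded by $C\gamma^2$. For centered summands bounded by $b$, with total variance at most $v$, Bennett's inequality bounds the probability of a deviation $t$ by $2\{ev/(bt)\}^{t/b}$. Thus, for small enough $\gamma$,
$$\Pr(\mathcal A\setminus\mathcal G)=O(n^{-J-1}).$$
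The moment assumption gives $\Pr(\mathcal A^c)\le n\Pr(u_1>\gamma)=o(\eta^J(\log n)^{-r/2})$. It follows that
$$E[|F(Q_n)|;\mathcal G^c]=o(\eta^J),\qquad E[\Pi;\mathcal G^c]=o(\eta^J).\tag{A.4}$$
For the first bound, use (2.7) with $t$ a large multiple of $\sqrt{\log n}$. For the second, condition on $X_i$ on each event $\{u_i>\gamma\}$, and use the Cauchy–Schwarz inequality on $\mathcal A\setminus\mathcal G$.

*Step* 2: *A crude bound.* On $\mathcal G$, for $|h|\le n^{1/4}$,
$$h'S^{(1)}-C|h|^2\le\Lambda(h)\le h'S^{(1)}-\lambda|h|^2/4.$$
Integrate the lower bound over half of the unit ball. The upper bound is at most $-\lambda|h|^2/8$ when $|h|\ge8|S^{(1)}|/\lambda$. Hence
$$D_n\ge c\quad\text{and}\quad\|Q_n\|_r\le\Pi\qquad\text{on }\mathcal G.\tag{A.5}$$

*Step* 3: *Approximation of the posterior.* Define
$$\Gamma(h)=\Lambda(h)-h'S^{(1)}+\tfrac12h'Ih+\log\{w(\eta h)/w(0)\},$$
$$\Gamma^*(h)=\sum_{k=2}^{J+2}\frac{S^{(k)}[h^k]}{k!}+\sum_{j=1}^J\eta^j\Big\{\frac{m^{(j+2)}[h^{j+2}]}{(j+2)!}+\frac{D^j\log w(0)[h^j]}{j!}\Big\},$$
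where $[h^k]$ denotes evaluation of a $k$-linear form at $(h,\ldots,h)$. On $\mathcal A$, Taylor's formula gives $|\Gamma-\Gamma^*|\le C\Omega(1+|h|)^{J+2}$ for $|h|\le n^{1/4}$.

Put $R(v)=\Gamma(z+v)-\Gamma(z)$, and define $R^*$ from $\Gamma^*$ in the same way. On the ball $|z+v|\le n^{1/4}$, the density of $Q_n$ is
$$q_n(z+v)=\kappa\,\phi(v)e^{R(v)}$$
for a normalizing constant $\kappa$.

Work on $\mathcal G'=\mathcal G\cap\{M(1+|S|^2)^M(\tau+\Omega)\le1\}$, where $M$ is large. The constants in this step do not increase with $M$. The part of $\Gamma$ not involving $w$ has Hessian of norm at most $\lambda/2$, and its gradient at $z$ has norm at most $\Pi(\tau+\Omega)\le1$. The part involving $w$ is bounded. So $|R(v)|\le C+|v|+\lambda|v|^2/4$, and $\phi(v)e^{|R(v)|}\le Ce^{-c|v|^2}$ on the ball. Also,
$$|R|+|R^*|\le\Pi(\tau+\Omega)(1+|v|)^{J+2},\qquad|R-R^*|\le\Pi\Omega(1+|v|)^{J+2}.$$
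Let $U=\sum_{j<p}(R^*)^j/j!$. Since $|e^R-\sum_{j<p}R^j/j!|\le|R|^pe^{|R|}$, we obtain
$$\phi(v)|e^{R(v)}-U(v)|\le\Pi\mathcal Ee^{-c|v|^2}\qquad\text{on the ball}.\tag{A.6}$$

Define $b$ and the polynomial $P$ by
$$1+b=\int\phi U,\qquad1+P=U\sum_{j<p}(-b)^j.$$
The degree of $P$ is bounded. Its coefficients, and $b$, are fixed polynomials in $(S,\eta)$ that vanish when $T=0$ and $\eta=0$. Thus $|b|+|P|\le\Pi\tau$.

Outside the ball, $|v|\ge n^{1/4}/2$. There both $Q_n$ and the Gaussian integrals contribute at most $\Pi\eta^p$. Integrating (A.6) therefore gives
$$\kappa=(1+b)^{-1}+O(\Pi\mathcal E)=\sum_{j<p}(-b)^j+O(\Pi\mathcal E).$$
Consequently, on $\mathcal G'$,
$$\|Q_n-N_{z,P}\|_r\le\Pi\mathcal E,\qquad|q_n(0)-\phi(z)\{1+P(-z)\}|\le\Pi\mathcal E.\tag{A.7}$$

*Step* 4: *Taking expectations.* Let $g(S,\eta)=f(z,P)$, a tempered function. For $M$ large, (3.3) applies on $\mathcal G'$ and gives
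$$|F(Q_n)-g(S,\eta)|\le\Pi\mathcal E.\tag{A.8}$$
On $\mathcal G\setminus\mathcal G'$ we have $1\le\Pi\mathcal E$, so (A.5) shows that (A.8) holds there too. By (A.3) and (A.4),
$$EF(Q_n)=Eg(S,\eta)+o(\eta^J).\tag{A.9}$$
Expand $g(S,\eta)=\sum_{i\le J}\eta^ig_i(S)+O(\Pi\eta^{J+1})$. Lemma A.1 now yields (3.4), with
$$c_j=\sum_{i=0}^jE\mathcal D_{j-i}g_i(G).\tag{A.10}$$
All bounds depend on $F$ only through the constants named in the theorem.

Finally, suppose $F$ is even or odd, and use the corresponding sign $\pm$. We may replace $f$ by $\frac12\{f(z,P)\pm f(-z,P(-\,\cdot))\}$. Let $\iota$ multiply block $k$ by $(-1)^k$. The substitution $(S,\eta)\mapsto(\iota S,-\eta)$ sends $z$ to $-z$ and $P(v)$ to $P(-v)$. Hence $g_i\circ\iota=\pm(-1)^ig_i$. Since $\iota G$ has the law of $G$, the parity statement in Lemma A.1 gives $c_j=\pm(-1)^jc_j$. □

PROOF OF THEOREM 3.4. Use the preceding construction with $r=0$. We must expand $E\partial^\nu q_n(0)$. Write
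$$\partial^\nu q_n(0)=q_n(0)L_\nu,\qquad q_n(0)=\frac{w(0)}{D_n},\qquad L_\nu=\partial^\nu\Big[e^{\Lambda(h)}\frac{w(\eta h)}{w(0)}\Big]_{h=0}.$$
On $\mathcal A$, $L_\nu$ equals a fixed polynomial $L_\nu^*(S,\eta)$. Put $g=\phi(z)\{1+P(-z)\}L_\nu^*$. By (A.5) and (A.7), $|\partial^\nu q_n(0)-g|\le\Pi\mathcal E$ on $\mathcal G$.

It remains to treat $\mathcal G^c$. For $2\le k\le J+2$ we have $|D^k\Lambda(0)|\le\sum u_i^k\le Y_n^k$. With (2.6), this gives
$$|\partial^\nu q_n(0)|\le C(|D\Lambda(0)|+Y_n)^{d+|\nu|}\le C(V_0^s+V_1^s),$$
where
$$V_0=1+|S|+\sum u_i^21\{u_i\le\gamma\},\qquad V_1=\sum u_i1\{u_i>\gamma\}.$$
All moments of $V_0$ are bounded, also conditionally on any one $X_i$. So $E[V_0^s;\mathcal G^c]=o(\eta^J)$, as in (A.4).

Let $N$ count the indices with $u_i>\gamma$. It is binomial with bounded mean, and $V_1^s\le N^{s-1}\sum u_i^s1\{u_i>\gamma\}$. Conditioning on $X_i$ gives
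$$EV_1^s\le CnE[u_1^s;u_1>\gamma]=o(\eta^{s-2})=o(\eta^J).$$

Thus (A.9) holds for $\partial^\nu q_n(0)$, and Step 4 applies. The function $g$ has parity $(-1)^{|\nu|}$, and $c_0=E\,\partial^\nu\phi(-Z)=\partial^\nu(\phi*\phi)(0)$. □

PROOF OF THEOREM 4.1. Here $J=2$ and $z=S^{(1)}$. The proof of Lemma A.1 gives $\mathcal D_1=\mathcal L_1$ and $\mathcal D_2=\mathcal L_2+\mathcal L_1^2/2$. Because the blocks are centered, $\mathcal L_1$ involves only $S^{(1)}$ and $S^{(2)}$, and $\mathcal L_2$ does not involve $S^{(4)}$. Counting weights in the lemma gives
$$E\Pi\tau^2=O(\eta^2),\qquad E\Pi(\tau^4+|S^{(3)}|^2+|S^{(4)}|^2)=o(\eta^2).$$
Write $\approx$ for equality up to $O(\Pi\tau\{\tau^2+|S^{(3)}|+|S^{(4)}|\})$. By the Cauchy–Schwarz inequality, such errors have expectation $o(1/n)$.

Let $\Gamma_i,\Gamma_{ij},\ldots$ be the partial derivatives of $\Gamma^*$ at $z$. Each is $O(\Pi\tau)$. Our functionals are translation invariant, so $g$ in (A.9) is a tempered function of these derivatives alone. It suffices to find its Taylor polynomial of degree two, omitting products that involve a fourth derivative. The expansions below are identities between such polynomials.

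Expanding $\log\int e^{tv_1+R^*(v)}\phi(v)\,dv$ as a formal series gives the familiar Laplace expressions for the cumulants $\kappa_j$ of $v_1$ (compare [11]):
$$\begin{aligned}
\Delta:=\kappa_2-1&\approx\Gamma_{11}+\Gamma_{11i}\Gamma_i+\Gamma_{1i}\Gamma_{1i}+\tfrac12(\Gamma_{11ii}+\Gamma_{1ij}\Gamma_{1ij}+\Gamma_{11i}\Gamma_{ijj}),\\
\kappa_3^2&\approx\Gamma_{111}^2,\qquad\kappa_4\approx\Gamma_{1111}+3\Gamma_{11i}\Gamma_{11i},\qquad\kappa_j\approx0\quad(j\ge5).
\end{aligned}$$

Denote the coordinates of $S$ by $S_{ij},S_{ijk},\ldots$. Up to $o(\eta^2)$, Lemma A.1 gives $ES=0$, $Ez_iz_j=\delta_{ij}$, $E[S^{(4)}z_iz_j]=0$ and
$$ES_{ij}z_k=\eta m_{ij,k},\qquad ES_{ijk}z_l=\eta^2m_{ijk,l},\qquad ES_{ij}S_{kl}=\eta^2m_{ij,kl}.$$
Substituting the definition of $\Gamma^*$, we find
$$\begin{aligned}
nE\Gamma_{11}&\to(\log w)_{11}+m_{11i,i}+\tfrac12m_{11ii},\\
nE\Gamma_{11i}\Gamma_i&\to m_{11i}\{(\log w)_i+m_{ij,j}+\tfrac12m_{ijj}\},\\
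nE\Gamma_{1k}^2&\to\rho_k\qquad\text{for each }k.
\end{aligned}$$
In the remaining terms, $\Gamma_{ijk}$ and $\Gamma_{ijkl}$ may be replaced under the expectation by $\eta m_{ijk}$ and $\eta^2m_{ijkl}$. Therefore
$$nE\Delta\to B,\qquad nE\Delta^2\to\rho_1,\qquad nE\kappa_3^2\to k_3^2,\qquad nE\kappa_4\to k_4.\tag{A.11}$$

The Cornish–Fisher form of the quantile at level $\Phi(t)$ is
$$\kappa_1+\sqrt{\kappa_2}\Big\{t+\frac{\kappa_3}6(t^2-1)+\frac{\kappa_4}{24}(t^3-3t)-\frac{\kappa_3^2}{36}(2t^3-5t)\Big\}.$$
Taking $t=\pm x$ gives the equal-tailed length. Nearby intervals of the same probability have normal scores $a\pm(x+xa^2/2)+O(a^3)$. The shift $a$ changes the length by $xa^2+2x\kappa_3a/3$ to second degree, and this is least at $a=-\kappa_3/3$. So, to the same accuracy, the HPD length is
$$2x\sqrt{\kappa_2}\{1+\vartheta(x)\},\qquad\vartheta(x)=\frac{\kappa_4}{24}(x^2-3)-\frac{\kappa_3^2}{36}(2x^2-3).$$
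Inverting this relation gives
$$C_y\approx2\Phi(y)-1+2y\Phi'(y)\{-\Delta/2+(3-y^2)\Delta^2/8-\vartheta(y)\}.$$

Now use (A.11) and $\sqrt{\kappa_2}\approx1+\Delta/2-\Delta^2/8$. On the scale of $\psi$,
$$E\operatorname{Var}(\psi|X^n)=\frac{\sigma^2}{n-B+o(1)},\qquad E(\text{length})=\frac{2x\sigma}{\sqrt{n-B_L(x)+o(1)}},$$
with $B_H$ in place of $B_L$ for the HPD set. These expectations are positive for each fixed $n$, so $n^*\to\infty$. Solving the inequalities proves (i) and (ii).

For (iii), put $y=l\sqrt n/(2\sigma)$. Uniformly for $x/2\le y\le2x$,
$$EC_y(Q_n)=2\Phi\Big(y\Big\{1-\frac{B_C(y)+o(1)}{2n}\Big\}\Big)-1.$$
For fixed $n$ the expected coverage tends to zero with $l$, so again $n^*\to\infty$. For large $n$, monotonicity in $y$ shows that the criterion fails when $y\le x/2$. For $x/2\le y\le2x$, it is equivalent to $n\ge4x^2\sigma^2/l^2+B_C(y)+o(1)$. At the first $n$ satisfying this, $y\to x$, which proves (iii). □
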